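\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\phz}{\varphi}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\lp}{(\!(}
\newcommand{\rp}{)\!)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
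\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The tensor product theorem for Kisin modules]{An elementary proof of the tensor product theorem for Kisin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11S20 (primary), 14L24 (secondary)}
\keywords{Kisin modules, Harder--Narasimhan theory, semi-stability, $p$-adic Hodge theory}

\begin{abstract}
We give a short proof of the theorem of Levin and Wang-Erickson that semi-stability of torsion Kisin modules is preserved by tensor products. The proof uses neither geometric invariant theory nor the metric geometry of buildings. We deform a hypothetical counterexample linearly until one factor has a proper subobject of the same slope, and then apply induction on the rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{HN-theory}
Fix a prime $p$ and a finite extension $K$ of $\mathbb{Q}_p$. Fargues \cite{Far10} attached a slope to each commutative finite flat group scheme of $p$-power order over $\cO_K$, and obtained a canonical filtration with semi-stable graded pieces. Levin and Wang-Erickson \cite{LWE20} extended this Harder--Narasimhan theory (\emph{HN-theory}) to torsion Kisin modules of arbitrary height. Unlike group schemes, Kisin modules can be tensored together. To carry the HN-theory over to Kisin modules with $G$-structure, for a reductive group $G$, one has to know that this operation respects semi-stability.

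\subsection{The tensor product theorem}
Our purpose is to give a new proof of the main result of \cite{LWE20}, which is Theorem 3.1.1 there.

\begin{thm}[Theorem \ref{thm:tensor}]
\label{thm:intro}
If two torsion Kisin modules are semi-stable, of slopes $\alpha$ and $\beta$, then their tensor product is semi-stable of slope $\alpha+\beta$.
\end{thm}

There is no restriction on $p$, on $K$, on the heights, or on the powers of $p$ that kill the modules.

We know of two earlier proofs. The proof in \cite{LWE20} adapts Totaro's method \cite{Tot96}, which rests on Kempf's optimal destabilizing filtration. To compare this filtration on the generic and special fibers, it uses the Kempf--Ness stratification, adequate moduli spaces, and valuative criteria for stacks. Cornut \cite{Cor18} axiomatized this strategy and replaced geometric invariant theory by the convex geometry of CAT(0) spaces of filtrations and norms.

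The proof given here needs no optimal filtration and no metric on a space of filtrations. After an extension of scalars, a $p$-torsion Kisin module gives a vector space $V$ over a finite field, together with finitely many lattices in $V\lp z\rp$. We allow any number of lattices, and give each a non-negative real weight. Suppose that $V$ and $W$ are semi-stable and that a subspace $S$ destabilizes $V\otimes W$. The theory of elementary divisors provides a new pair of lattices for which $S$ is destabilizing and one of the \emph{factors} is unstable. We add this pair with a weight that increases from zero. This only makes $S$ more destabilizing. But at the last weight for which both factors are semi-stable, one of them is an extension of two smaller semi-stable objects of the same slope. By induction $V\otimes W$ is semi-stable at that weight, a contradiction.

Apart from basic commutative algebra and Galois descent of subspaces, the only result that we quote is Lang's theorem on fixed vectors of a $p$-linear map. It is stated in \S\ref{subsec:kisin}.

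\subsection{Related results}
The tensor product theorem for vector spaces with several filtrations goes back to Faltings and W\"ustholz \cite{FW94}. Other approaches are due to Faltings \cite{Fal95}, who uses Rees modules and a deformation argument of Laffaille, to Totaro \cite{Tot96}, and to Andr\'e \cite{And11}; see \cite[\S0.7]{And11} for a survey. Our argument applies to filtrations too (Remark \ref{rem:FW}). Cornut's theorem covers more general valued fields than we consider, and his method has been used for Breuil--Kisin--Fargues modules \cite{CPI19} and normed isocrystals \cite{CT24}.

Several of our ingredients come from earlier work. The reduction to the $p$-torsion case follows the plan of \cite[Lem.~3.1.2]{LWE20}. The inequality \eqref{eq:degen} and the determinant calculation \eqref{eq:compare} are forms of the estimates in \cite[\S3.2]{LWE20}. Normed vector spaces are studied alongside $\phz$-modules in \cite[\S\S5.2--5.3]{Cor18}, and we claim no novelty for passing between the two. Summing over Galois conjugates, and descending the maximal destabilizing subspace, are standard devices. We prove all of these steps below.

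Induction by splitting along a subobject for which an inequality is tight is familiar from Hall's marriage theorem \cite{HV50} and the Brascamp--Lieb inequalities \cite{BCCT08}. A related step occurs in a recent argument for Euclidean lattices \cite[\S A.2]{PKE26}, where the factors of an extremal pair are shown to be stable and are then perturbed. Our contribution is the deformation in the proof of Theorem \ref{thm:lattices}, which reduces the whole problem to the tight case.

\subsection{Notation}
Write $k$ for the residue field of $K$, $e$ for its ramification index, and $E(u)$ for the Eisenstein polynomial of a fixed uniformizer. The ring $\fS=\mathrm{W}(k)\lb u\rb$ carries the flat endomorphism $\phz$ that is the Witt vector Frobenius on coefficients and sends $u$ to $u^p$. We write $\phz^*$ for base change along $\phz$, and $\ell$ for length over $\fS$. The $p$-adic completion $\cO_\cE$ of $\fS[1/u]$ is a discrete valuation ring with uniformizer $p$. Put $\cO=k\lb u\rb$ and $F=k\lp u\rp$; on these rings $\phz$ is the $p$th power map. A ring in a subscript denotes extension of scalars.

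\section{HN-theory}

This section recalls the definitions of \cite[\S2]{LWE20} and proves the few formal properties that we need.

\subsection{Torsion Kisin modules}

\begin{defn}
A \emph{torsion Kisin module} is a finitely generated $\fS$-module $\fM$, killed by a power of $p$ and without $u$-torsion, together with an isomorphism $\phi_\fM:\phz^*(\fM)[1/E(u)]\to\fM[1/E(u)]$.
\end{defn}

As $E(u)\equiv u^e \pmod p$, inverting $E(u)$ here is the same as inverting $u$. Thus $\fM[1/u]$ is an $\cO_\cE$-module of finite length with a semi-linear endomorphism $\phi(x)=\phi_\fM(1\otimes x)$. A \emph{strict subobject} of $\fM$ is a submodule $\fM\cap\cQ$, where $\cQ\subset\fM[1/u]$ is a $\phi$-stable $\cO_\cE$-submodule. We call $\fM$ \emph{effective} if $\phi(\fM)\subset\fM$. In that case $\phi_\fM$ restricts to a map $\phz^*\fM\to\fM$, which is injective because $\phz^*\fM$ has no $u$-torsion.

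By a \emph{subobject} of an effective $\fM$ we mean any $\phi$-stable submodule $\fQ$. It is strict exactly when $\fM/\fQ$ has no $u$-torsion. Since $\phz^*$ is exact and preserves length over $\cO_\cE$, subobjects, and quotients by strict subobjects, are again effective torsion Kisin modules.

\subsection{Rank, degree, and semi-stability}
The Tate twist $\fM(n)$ is obtained by multiplying $\phi$ by $(pE(u)/E(0))^n$. It is effective for $n\gg0$.

\begin{defn}
The \emph{rank} $\rk\fM$ is the length of $\fM[1/u]$ over $\cO_\cE$. The \emph{degree} of an effective $\fM$ is
\[
\deg\fM=\frac1e\,\ell\big(\coker(\phi_\fM:\phz^*\fM\to\fM)\big),
\]
and in general $\deg\fM=\deg\fM(n)-n\rk\fM$ for $n\gg0$. A non-zero $\fM$ has \emph{slope} $\mu(\fM)=\deg\fM/\rk\fM$. It is \emph{semi-stable} if $\deg\fQ\geq\mu(\fM)\rk\fQ$ for every strict subobject $\fQ$.
\end{defn}

This is the normalization of \cite{LWE20}, because $[K:\mathbb{Q}_p]=e[k:\mathbb{F}_p]$. Rank is additive in short exact sequences of effective modules, and by the snake lemma so is degree. We write $\gr^i\fM=p^i\fM/p^{i+1}\fM$.

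\begin{lem}
\label{lem:formal}
Let $\fM$ be effective and semi-stable of slope $\alpha$.
\begin{enumerate}
\item Every subobject $\fQ$ satisfies $\deg\fQ\geq\alpha\rk\fQ$, and if equality holds then $\fQ$ is strict.
\item Each non-zero $\gr^i\fM$ is a semi-stable Kisin module of slope $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The strict subobject $\fQ'=\fM\cap\fQ[1/u]$ has the same rank as $\fQ$, and $C=\fQ'/\fQ$ has finite length. Computing the length of $\fQ'/\phi_\fQ(\phz^*\fQ)$ in two ways gives
\[
\ell(C)+e\deg\fQ=e\deg\fQ'+\ell(\phz^*C).
\]
Since $\phz^*$ is exact and $\phz^*k=k[u]/(u^p)$, we have $\ell(\phz^*C)=p\,\ell(C)$. So $\deg\fQ\geq\deg\fQ'\geq\alpha\rk\fQ$, and the first inequality is strict unless $C=0$.

(ii) Put $\delta=\deg-\alpha\rk$. The sequence $0\to\fM[p^i]\to\fM\to p^i\fM\to0$ gives $\delta(\fM[p^i])+\delta(p^i\fM)=0$. By (i), both terms vanish and $p^i\fM$ is strict. Hence $\gr^i\fM$ is a Kisin module with $\delta(\gr^i\fM)=0$. Any subobject of it has the form $\fQ/p^{i+1}\fM$, and $\delta(\fQ/p^{i+1}\fM)=\delta(\fQ)\geq0$.
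\end{proof}

\section{The tensor product theorem}

\subsection{Statement and reduction to the $p$-torsion case}

\begin{thm}
\label{thm:tensor}
Suppose that the torsion Kisin modules $\fM$ and $\fN$ are semi-stable of slopes $\alpha$ and $\beta$. Then $\fM\otimes_\fS\fN$, with the map $\phi\otimes\phi$, is a semi-stable torsion Kisin module of slope $\alpha+\beta$.
\end{thm}

The absence of $u$-torsion in $\fM\otimes_\fS\fN$ is part of the assertion. It is clear when $\fM$ and $\fN$ are killed by $p$, since they are then free over $\cO$.

\begin{lem}
\label{lem:reduction}
It is enough to prove Theorem \ref{thm:tensor} when $\fM$ and $\fN$ are effective and killed by $p$.
\end{lem}

\begin{proof}
Twisting preserves strict subobjects, shifts all slopes by the same integer, and is compatible with tensor products. So we may take $\fM$ and $\fN$ effective. Put $\fP=\fM\otimes_\fS\fN$. As $p^i(x\otimes y)=p^ix\otimes y=x\otimes p^iy$, there is a well-defined surjection
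\[
\gr^i\fM\otimes_\cO\gr^i\fN\longrightarrow\gr^i\fP,\qquad [p^ix]\otimes[p^iy]\longmapsto[p^i(x\otimes y)],
\]
and it commutes with $\phi$. It becomes bijective after inverting $u$. Indeed, this can be checked on cyclic summands $\cO_\cE/p^a$ of $\fM[1/u]$ and $\cO_\cE/p^b$ of $\fN[1/u]$, for which both sides have length $1$ if $i<\min(a,b)$ and vanish otherwise. The source is free over $\cO$ by Lemma \ref{lem:formal}(ii), so the map itself is bijective.

It follows that $\fP$ is non-zero and has no $u$-torsion. By Lemma \ref{lem:formal}(ii) and the assumed case of the theorem, each non-zero $\gr^i\fP$ is semi-stable of slope $\alpha+\beta$. In particular $\mu(\fP)=\alpha+\beta$. A subobject $\fQ\subset\fP$ is filtered by the $\fQ\cap p^i\fP$, and the graded pieces are subobjects of the $\gr^i\fP$. Applying Lemma \ref{lem:formal}(i) to these pieces and summing gives $\deg\fQ\geq(\alpha+\beta)\rk\fQ$.
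\end{proof}

\subsubsection*{Strategy of proof}
In \S\S\ref{subsec:lattices}--\ref{subsec:induction} we prove a tensor product theorem for vector spaces with weighted families of lattices. There is no Frobenius in those sections. In \S\ref{subsec:kisin} we attach such a family to a $p$-torsion Kisin module, and show that it detects semi-stability.

\subsection{Degree and lattices}
\label{subsec:lattices}
Let $k'$ be a finite field, put $\cO'=k'\lb z\rb$ and $F'=k'\lp z\rp$, and let $v$ be the $z$-adic valuation. Let $V$ be a non-zero finite-dimensional $k'$-vector space. A \emph{lattice on $V$} is an $\cO'$-lattice $L\subset V_{F'}$. For a $k'$-subspace $X\subset V$ of dimension $s$, choose a generator $\omega$ of $\wedge^sX$ and define the integer $d_L(X)$ by
\[
\wedge^s(L\cap X_{F'})=z^{d_L(X)}\cO'\omega .
\]
Thus $d_L(0)=0$. Because $L\cap X_{F'}$ is a direct summand of $L$, we also have
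\begin{equation}
\label{eq:plucker}
d_L(X)=\min\{n\in\Z \mid z^n\omega\in\wedge^sL\}.
\end{equation}
We will mostly use the normalized function
\[
\theta_L(X)=d_L(X)-\frac{\dim X}{\dim V}\,d_L(V),
\]
which vanishes at $X=0$ and at $X=V$.

\begin{defn}
Let $t=(t_i)_{i\in I}$ be a finite family of non-negative real numbers. A \emph{lattice system of weight $t$} is a space $V$ as above with a family of lattices $(L_i)_{i\in I}$ on it. We put
\[
d=\sum_it_i\,d_{L_i},\qquad \mu(V)=\frac{d(V)}{\dim V},\qquad \theta=\sum_it_i\,\theta_{L_i}=d-\mu(V)\dim .
\]
The system is \emph{semi-stable} if $\theta(X)\geq0$ for all subspaces $X\subset V$.
\end{defn}

A non-zero proper subspace $Y\subset V$ inherits the lattices $L_i\cap Y_{F'}$, and $V/Y$ inherits the images $\overline L_i$ of the $L_i$. If $(W,(M_i))$ is another system of weight $t$, we give $V\otimes W$ the lattices $L_i\otimes_{\cO'}M_i$. All of these are systems of weight $t$. The formula for the determinant of a tensor product shows that
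\begin{equation}
\label{eq:slopes}
\mu(V\otimes W)=\mu(V)+\mu(W).
\end{equation}

\begin{lem}
\label{lem:sub}
Let $V$ be a lattice system.
\begin{enumerate}
\item For all subspaces $X,Y\subset V$, we have $\theta(X\cap Y)+\theta(X+Y)\leq\theta(X)+\theta(Y)$.
\item If $0\neq Y\subsetneq V$ and $\mu(Y)=\mu(V)$, then $V$ is semi-stable if and only if $Y$ and $V/Y$ are semi-stable.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $0\neq Y\subsetneq V$ in (i) as well. Let $\overline X$ be the image of $X$ in $V/Y$. The sequence
\[
0\longrightarrow L_i\cap(X\cap Y)_{F'}\longrightarrow L_i\cap X_{F'}\longrightarrow\overline L_i\cap\overline X_{F'}
\]
is exact. Its last map has cokernel of finite length, and is onto when $X\supset Y$. Taking determinants and summing over $i$ with weights, we get
\begin{equation}
\label{eq:exact}
d(X)\geq d(X\cap Y)+d(\overline X),\quad\text{with equality if } X\supset Y.
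\end{equation}
The case of equality, applied to $X+Y$, gives $d(\overline X)=d(X+Y)-d(Y)$, and (i) follows.

In (ii), the case $X=V$ of \eqref{eq:exact} shows that $\mu(V/Y)=\mu(V)$. So \eqref{eq:exact} holds with $\theta$ in place of $d$. The inequality shows that $V$ is semi-stable if $Y$ and $V/Y$ are. For the converse, take $X\subset Y$ and $X\supset Y$ respectively.
\end{proof}

\subsection{Tensor products of semi-stable lattice systems}
\label{subsec:induction}
The next lemma supplies the direction in which we will deform.

\begin{lem}
\label{lem:degen}
Let $L$ and $M$ be lattices on $V$ and $W$, and let $S\subset V\otimes W$ be a subspace with $\theta_{L\otimes M}(S)<0$. Then there are lattices $L^\circ$ on $V$ and $M^\circ$ on $W$ such that
\begin{enumerate}
\item $\theta_{L^\circ\otimes M^\circ}(S)<0$, and
\item at least one of the functions $\theta_{L^\circ}$ and $\theta_{M^\circ}$ takes a negative value.
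\end{enumerate}
\end{lem}

\begin{proof}
By the theory of elementary divisors, there are a basis $(x_j)$ of $V_{\cO'}=V\lb z\rb$ and integers $a_j$ such that $L=\bigoplus_jz^{a_j}\cO'x_j$. The constant terms $\bar x_j$ of the $x_j$ form a basis of $V$. Put
\[
L^\circ=\bigoplus_jz^{a_j}\cO'\bar x_j .
\]
Let $X\subset V$ have dimension $s$, and let $\omega$ generate $\wedge^sX$. For a set $J$ of $s$ indices, write $x_J$ and $\bar x_J$ for the corresponding wedge products, and $a_J=\sum_{j\in J}a_j$. Then $\omega=\sum_Jc_Jx_J$ with $c_J\in\cO'$. Since $\omega$ is constant, setting $z=0$ gives $\omega=\sum_Jc_J(0)\bar x_J$. By \eqref{eq:plucker},
\begin{equation}
\label{eq:degen}
d_{L^\circ}(X)=\max_{v(c_J)=0}a_J\ \leq\ \max_{c_J\neq0}\big(a_J-v(c_J)\big)=d_L(X).
\end{equation}
For $X=V$ both sides equal $\sum_ja_j$. Hence $\theta_{L^\circ}\leq\theta_L$.

Define $M^\circ$ in the same way, from a basis $(y_l)$ of $W_{\cO'}$ and integers $b_l$. Applied to $L\otimes M$ and the basis $(x_j\otimes y_l)$, the same construction yields $L^\circ\otimes M^\circ$. So $\theta_{L^\circ\otimes M^\circ}\leq\theta_{L\otimes M}$, which proves (i).

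If the $a_j$ were all equal and the $b_l$ were all equal, then $L^\circ\otimes M^\circ$ would be a scalar multiple of $(V\otimes W)_{\cO'}$. The function $\theta_{L^\circ\otimes M^\circ}$ would then vanish, contrary to (i). So, say, some $a_j$ is less than the mean of the $a_j$. Then $\theta_{L^\circ}(k'\bar x_j)<0$, which proves (ii).
\end{proof}

\begin{thm}
\label{thm:lattices}
If $(V,(L_i))$ and $(W,(M_i))$ are semi-stable lattice systems of the same weight, then $V\otimes W$ is semi-stable.
\end{thm}

\begin{proof}
We use induction on $\dim V+\dim W$, treating all index sets and all weights at once. Suppose that $\theta(S)<0$ for some $S\subset V\otimes W$. Then $\theta_{L_i\otimes M_i}(S)<0$ for some $i$. Apply Lemma \ref{lem:degen} to $L_i$ and $M_i$, and write $\theta^\circ$ for each of the resulting functions $\theta_{L^\circ}$, $\theta_{M^\circ}$, and $\theta_{L^\circ\otimes M^\circ}$. Put
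\begin{equation}
\label{eq:tau}
\tau=\min\left\{\frac{\theta(Y)}{-\theta^\circ(Y)}\ \middle|\ Y\text{ a subspace of $V$ or of $W$ with }\theta^\circ(Y)<0\right\}.
\end{equation}
This set is finite, and it is non-empty by Lemma \ref{lem:degen}(ii). We have $\tau\geq0$ because $V$ and $W$ are semi-stable. By symmetry we may assume that the minimum is attained at a subspace $Y\subset V$. Since $\theta^\circ(Y)\neq0$, we have $0\neq Y\subsetneq V$.

Now enlarge the two systems by adjoining $L^\circ$ to $V$ and $M^\circ$ to $W$, with weight $\tau$. On each of $V$, $W$, and $V\otimes W$, this replaces $\theta$ by $\theta+\tau\theta^\circ$. For the rest of the proof we use the enlarged systems. By the choice of $\tau$, both $V$ and $W$ are still semi-stable, and $\mu(Y)=\mu(V)$. By Lemma \ref{lem:degen}(i), we have $\theta(S)+\tau\theta^\circ(S)<0$, so $V\otimes W$ is still not semi-stable.

By Lemma \ref{lem:sub}(ii), $Y$ and $V/Y$ are semi-stable. By induction, so are $Y\otimes W$ and $(V/Y)\otimes W$. The lattices on these two spaces are the ones they inherit as a subspace and a quotient of $V\otimes W$, since lattices are free over $\cO'$. Moreover $\mu(Y\otimes W)=\mu(V\otimes W)$ by \eqref{eq:slopes}. So Lemma \ref{lem:sub}(ii) shows that $V\otimes W$ is semi-stable, a contradiction.
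\end{proof}

\begin{rem}
\label{rem:FW}
Theorem \ref{thm:lattices} holds over any field $k'$, with the same proof. Indeed, each $d_L$ is bounded and integer-valued, so the set of numbers in \eqref{eq:tau} is still finite. An increasing $\Z$-filtration $(V^a)$ of $V$ gives the lattice $L=\sum_az^aV^a_{\cO'}$, for which $d_L(X)=\sum_aa\dim\big((X\cap V^a)/(X\cap V^{a-1})\big)$. We thus recover the tensor product theorem for vector spaces with several $\Z$-filtrations defined over the ground field.
\end{rem}

\subsection{The lattice system of a Kisin module}
\label{subsec:kisin}
We use the following form of Lang's theorem (see \cite[Prop.~4.1.1]{Kat73}). \emph{Let $\cM$ be a finite-dimensional $F$-vector space with a $\phz$-semi-linear endomorphism $\phi$ whose linearization is bijective. Then there is a finite Galois extension $F'/F$ such that $\cM_{F'}$ has a basis of vectors fixed by $\phi$.} Here $\phi(x\otimes c)=\phi(x)\otimes c^p$ for $c\in F'$.

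Let $\fM\neq0$ be an effective Kisin module killed by $p$. Put $\cM=\fM[1/u]$, choose $F'$ as above, and let $\Gamma=\Gal(F'/F)$. Write $F'=k'\lp z\rp$ and $\cO'=k'\lb z\rb$, where $k'$ is the algebraic closure of $\mathbb{F}_p$ in $F'$. Let $p^r$ be the order of $k'$, and put
\[
V=V(\fM)=\{x\in\cM_{F'}\mid\phi^r(x)=x\}.
\]
This is the $k'$-span of any $\phi$-fixed basis, so $\cM_{F'}=V_{F'}=V\lp z\rp$. The actions of $\phi$ and $\Gamma$ commute. They restrict to semi-linear bijections of $V$, and so permute its subspaces.

Let $L=\fM_{\cO'}$, which is a lattice on $V$. Define $\sigma:V\lp z\rp\to V\lp z\rp$ by
\[
\sigma\Big(\sum_nx_nz^n\Big)=\sum_n\phi(x_n)z^n\qquad(x_n\in V),
\]
so that $\sigma^r=1$. We make $V$ into a lattice system using the lattices $\sigma^{-i}L$ for $i\in\Z/r$, each with weight $1$. The map $\sigma$ and the elements $\gamma\in\Gamma$ preserve $V$ and are semi-linear over automorphisms of $F'$ that preserve $v$. Also $\gamma L=L$. By transport of structure, $d_{\sigma^{-i}L}(X)=d_L(\phi^iX)$ and $d_L(\gamma X)=d_L(X)$. Therefore
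\begin{equation}
\label{eq:average}
d(X)=\sum_{i\in\Z/r}d_L(\phi^iX),
\end{equation}
and both $d$ and $\theta$ are invariant under $\phi$ and $\Gamma$.

\begin{prop}
\label{prop:compare}
The Kisin module $\fM$ is semi-stable if and only if the lattice system $V(\fM)$ is semi-stable. Moreover, $\mu(\fM)=\lambda\,\mu(V(\fM))$, where $\lambda=(p-1)/(e\,r\,v(u))>0$.
\end{prop}

\begin{proof}
Call a subspace $X\subset V$ \emph{invariant} if it is stable under $\phi$ and $\Gamma$. We first check that the relation $\fQ_{F'}=X_{F'}$ is a bijection between strict subobjects $\fQ\subset\fM$ and invariant subspaces $X$. Given $X$, Galois descent shows that $X_{F'}=\cQ_{F'}$ for the $\phi$-stable subspace $\cQ=\cM\cap X_{F'}$, and we take $\fQ=\fM\cap\cQ$. Given $\fQ$, consider the reduced echelon basis of $\fQ_{F'}$ relative to a $\phi$-fixed basis of $\cM_{F'}$. The map $\phi$ preserves $\fQ_{F'}$ and raises coordinates to the $p$th power, so it fixes this echelon basis, by uniqueness. Hence the invariant subspace $X=V\cap\fQ_{F'}$ spans $\fQ_{F'}$ and has a $\phi$-fixed basis.

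Next we compare degrees. Let $s=\dim X=\rk\fQ$. Choose a $\phi$-fixed generator $\omega$ of $\wedge^sX$ and a generator $\eta=c\,\omega$ of $\wedge^s_\cO\fQ$, where $c\in F'$. As $\fQ$ is a direct summand of the $\cO$-module $\fM$, we have $\fQ_{\cO'}=L\cap X_{F'}$, so $v(c)=d_L(X)$. Now $\phi(\eta)=c^p\omega=c^{p-1}\eta$. The length of $\coker\phi_\fQ$ is the $u$-adic valuation of the determinant $c^{p-1}$, so \eqref{eq:average} gives
\begin{equation}
\label{eq:compare}
\deg\fQ=\frac{(p-1)\,d_L(X)}{e\,v(u)}=\lambda\,d(X).
\end{equation}
This proves the formula for the slope. It also shows that $\fM$ is semi-stable if and only if $\theta(X)\geq0$ for all invariant $X$.

It remains to see that the minimum $m$ of $\theta$ over all subspaces of $V$ is attained at an invariant one. If $\theta(X)=\theta(Y)=m$, then Lemma \ref{lem:sub}(i) gives $\theta(X+Y)\leq2m-\theta(X\cap Y)\leq m$. So the sum of all the subspaces at which $\theta=m$ is again such a subspace. This sum is invariant because $\theta$ is.
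\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
By Lemma \ref{lem:reduction}, we may assume that $\fM$ and $\fN$ are effective and killed by $p$. Choose one finite Galois extension $F'/F$ over which both have $\phi$-fixed bases. The product of these bases is a $\phi$-fixed basis of $(\fM\otimes_\cO\fN)_{F'}$, and the map $\sigma$ for the tensor product is $\sigma\otimes\sigma$. Hence
\[
V(\fM\otimes_\cO\fN)=V(\fM)\otimes V(\fN)
\]
as lattice systems. The two factors on the right are semi-stable by Proposition \ref{prop:compare}, so their product is semi-stable by Theorem \ref{thm:lattices}. By Proposition \ref{prop:compare} again, together with \eqref{eq:slopes}, $\fM\otimes_\cO\fN$ is semi-stable of slope $\alpha+\beta$.
\end{proof}

\end{document}
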